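# Askey-Wilson polynomials and the quantum SU(2) group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalised matrix element of the quantum $SU(2)$ group is the product of a matrix element of minimal spin and an Askey-Wilson polynomial in a spherical element. We give a short proof of this theorem of Noumi, Mimachi and Koelink, with all constants. In a polynomial model of the representation, the inner product with an eigenvector of a twisted primitive element is a finite sum of point evaluations. Applied to a second eigenvector, this sum is, term by term, the Ismail-Wilson expression for the Askey-Wilson polynomial. The proof uses no Haar functional, Casimir element or orthogonality measure.

**Contents**

1. Introduction
2. Preliminaries on Askey-Wilson polynomials
3. Preliminaries on the quantum $SU(2)$ group
4. Eigenvectors of Koornwinder's twisted primitive elements
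5. Generalised matrix elements
6. Generalised matrix elements and Askey-Wilson polynomials
7. Some applications

## 1. Introduction

Jacobi polynomials arise from the representation theory of $SU(2)$ by a very short argument. When an irreducible representation is realised on polynomials, a matrix element becomes a Taylor coefficient of a product of two powers. Leibniz's rule then produces the Jacobi polynomial.

For the quantum $SU(2)$ group the standard matrix elements involve little $q$-Jacobi polynomials, as shown by Vaksman and Soibelman [19], Masuda et al. [12] and Koornwinder [10]. Koornwinder [11] next replaced the diagonal subgroup by twisted primitive elements and found a two-parameter family of Askey-Wilson polynomials as spherical functions. Noumi and Mimachi [13], [14] announced the extension to all matrix elements, which involves four parameters. A full proof was given by Koelink [7, thm. 7.5].

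The known proofs are considerably longer than the classical one.

- The proof in [7], [8] determines the orthogonality measure. It needs the Haar functional on the spherical elements, which is a substantial theorem in itself, and a separate calculation of the matrix elements of minimal spin.
- The method of [11], [14] calculates the radial part of the Casimir element and conjugates it into the Askey-Wilson difference operator. See Stokman [17, §3] for the general calculation, and [7, remark 7.6] for a sketch of this method and of one based on the three-term recurrence.
- Koelink and Rosengren [9, thm. 3.5] expand products of generators in a dynamical quantum group and transform the resulting series. Stokman [18] links their setting to the present one.
- The underlying scalar identity can be reached by summation and transformation formulas. Rahman's argument in [7, §9] uses the dual $q$-Krawtchouk polynomials, the $q$-binomial and $q$-Saalschütz sums, and Sears's transformation. Rosengren [16, §§2.3, 3] applies a generalised binomial theorem twice and obtains a $q$-Racah form as a limit case.

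The purpose of this paper is to give a proof on the pattern of the classical one. A twisted primitive element acts on polynomials as a first order $q$-difference operator. We solve this one equation twice: for an eigenvector, which is a product, and for a dual eigenvector, which is a weighted sum of point evaluations. The sum takes the place of the Taylor coefficient. Evaluating it on the product gives the Askey-Wilson polynomial together with its prefactor, without a double sum or a summation formula. The only identity for $q$-series needed is the classical formula (2.3).

Several ingredients are known. The first order operator and its product eigenvectors occur in Wiegmann and Zabrodin [20] and Rosengren [15]; see the accounts in [16, §2.3] and [2, §2.3]. For the principal series, Stokman [17] and Groenevelt [4] pair such eigenvectors by a contour integral, and our sum is a finite counterpart of their integrals. The reduction to the torus and the use of symmetries follow [11] and [7, §§6, 7]. The Ismail-Wilson formula was used in [6] in connection with the elements of minimal spin. The contribution here is the use of the dual eigenvector in the form of proposition 4.3, and the termwise identification in proposition 6.1. Everything beyond the standard preliminaries is proved below.

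The paper is arranged as follows. Sections 2 and 3 fix the notation and state the facts that are quoted. The two eigenvalue problems are solved in §4, and §5 shows that it suffices to work on the torus. The theorem is stated and proved in §6. In §7 we read off the normalising constants and the Haar functional.

## 2. Preliminaries on Askey-Wilson polynomials

**2.1. Notation** ([1], [3]). Fix $0<q<1$. We write $\mathrm i=\sqrt{-1}$ and $[x]=(q^{-x}-q^x)/(q^{-1}-q)$. All shifted factorials are in base $q^2$:
$$
(a)_k=\prod_{r=0}^{k-1}(1-aq^{2r}),\qquad (a_1,\dots,a_s)_k=(a_1)_k\cdots(a_s)_k .
$$
For $x=(z+z^{-1})/2$ the Askey-Wilson polynomial is
$$
p_n(x;a,b,c,d\mid q^2)=\frac{(ab,ac,ad)_n}{a^n}\sum_{k=0}^n\frac{(q^{-2n},abcdq^{2n-2},az,a/z)_k}{(q^2,ab,ac,ad)_k}\,q^{2k}. \tag{2.1}
$$
The term $k=n$ shows that $z^np_n$ is a polynomial in $z$ with constant term $(abcdq^{2n-2})_n$. As in [13] and [7] we put
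$$
p_n^{(\alpha,\beta)}(x;q^\tau,q^\sigma\mid q^2)=p_n(x;q^{1+\sigma-\tau},q^{1+\tau-\sigma+2\alpha},-q^{1-\sigma-\tau},-q^{1+\sigma+\tau+2\beta}\mid q^2). \tag{2.2}
$$

**2.2. The Ismail-Wilson formula** ([5, (1.9)]). Comparing coefficients in the generating function of Ismail and Wilson gives
$$
\frac{z^n\,p_n(x;a,b,c,d\mid q^2)}{(q^2,ac,bd)_n}=\sum_{k=0}^n\frac{(a/z,c/z)_k}{(q^2,ac)_k}\,\frac{(bz,dz)_{n-k}}{(q^2,bd)_{n-k}}\,z^{2k}. \tag{2.3}
$$
This is a single application of Sears's transformation [3, (2.10.4)] to (2.1), keeping the upper parameter $a/z$ and the lower parameter $ac$ fixed. The same transformation expresses the symmetry of $p_n$ in $a,b,c,d$.

## 3. Preliminaries on the quantum SU(2) group

The conventions are those of [7, §4].

**3.1. The two Hopf algebras** ([21], [11]). The algebra $\mathcal A=\mathcal A_q(SU(2))$ has generators $\alpha,\beta,\gamma,\delta$ and relations
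$$
\alpha\beta=q\beta\alpha,\quad \alpha\gamma=q\gamma\alpha,\quad \beta\delta=q\delta\beta,\quad \gamma\delta=q\delta\gamma,\quad \beta\gamma=\gamma\beta,
$$
$$
\alpha\delta-q\beta\gamma=\delta\alpha-q^{-1}\beta\gamma=1 .
$$
It is in duality with the Hopf $*$-algebra $\mathcal U=\mathcal U_q(\mathfrak{su}(2))$, which is generated by $A$, $B$, $C$ and $D=A^{-1}$ with
$$
AB=qBA,\qquad AC=q^{-1}CA,\qquad BC-CB=\frac{A^2-D^2}{q-q^{-1}},\qquad A^*=A,\quad B^*=C,
$$
$$
\Delta(A)=A\otimes A,\qquad \Delta(B)=A\otimes B+B\otimes D,\qquad \Delta(C)=A\otimes C+C\otimes D .
$$
The duality gives commuting actions $X.\xi=(\mathrm{id}\otimes X)\Delta(\xi)$ and $\xi.X=(X\otimes \mathrm{id})\Delta(\xi)$ of $\mathcal U$ on $\mathcal A$. If $\Delta(X)=\sum X_{(1)}\otimes X_{(2)}$, then
$$
X.(\eta\xi)=\sum (X_{(1)}.\eta)(X_{(2)}.\xi),\qquad (\eta\xi).X=\sum(\eta.X_{(1)})(\xi.X_{(2)}). \tag{3.1}
$$

**3.2. Representations and matrix elements** ([21], [19], [10], [12]). For $l\in\frac12\mathbb Z_+$ let $V^l$ have the orthonormal basis $e_\mu$, $\mu=-l,-l+1,\dots,l$. The inner product is linear in its first argument. The $*$-representation of spin $l$ is given by
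$$
Ae_\mu=q^{-\mu}e_\mu,\quad Be_\mu=\sqrt{[l-\mu+1][l+\mu]}\,e_{\mu-1},\quad Ce_\mu=\sqrt{[l-\mu][l+\mu+1]}\,e_{\mu+1}. \tag{3.2}
$$
Its matrix elements $t^l_{\mu,\nu}$, taken over all $l,\mu,\nu$, form a linear basis of $\mathcal A$. For $v=\sum v_\nu e_\nu$ and $w=\sum w_\mu e_\mu$ put $t^l(w,v)=\sum_{\mu,\nu}\overline{w_\mu}\,v_\nu\,t^l_{\mu,\nu}$. Then
$$
X.t^l(w,v)=t^l(w,Xv),\qquad t^l(w,v).X=t^l(X^*w,v). \tag{3.3}
$$
We have $t^0=1$ and, with rows and columns in the order $-1,0,1$,
$$
t^1=\begin{pmatrix}\alpha^2&\sqrt{1+q^2}\,\beta\alpha&\beta^2\\ \sqrt{1+q^2}\,\gamma\alpha&1+(q+q^{-1})\beta\gamma&\sqrt{1+q^2}\,\delta\beta\\ \gamma^2&\sqrt{1+q^2}\,\delta\gamma&\delta^2\end{pmatrix}. \tag{3.4}
$$

Restriction to the torus is the algebra homomorphism $\pi\colon\mathcal A\to\mathbb C[z^{\pm1/2}]$ with $\pi(\alpha)=z^{1/2}$, $\pi(\delta)=z^{-1/2}$ and $\pi(\beta)=\pi(\gamma)=0$. It sends $t^l_{\mu,\mu}$ to $z^{-\mu}$ and the off-diagonal matrix elements to $0$.

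## 4. Eigenvectors of Koornwinder's twisted primitive elements

For $\sigma\in\mathbb R$ let
$$
X_\sigma=\mathrm iq^{1/2}B-\mathrm iq^{-1/2}C-[\sigma](A-D),\qquad \lambda_j(\sigma)=[\sigma]-[\sigma+2j].
$$
By §3.1, $X_\sigma A$ is self-adjoint and $\Delta(X_\sigma)=A\otimes X_\sigma+X_\sigma\otimes D$. Note that $\lambda_j(\sigma)$ is strictly decreasing in $j$ and that $\lambda_0(\sigma)=0$.

We identify $V^l$ with the polynomials in $y$ of degree at most $2l$ by
$$
e_{l-r}=\kappa_ry^r,\qquad \kappa_0=1,\qquad \kappa_{r+1}=\mathrm i\,q^{l-1/2}\sqrt{[2l-r]/[r+1]}\;\kappa_r .
$$
Then (3.2) becomes
$$
Ay^r=q^{r-l}y^r,\qquad By^r=\mathrm iq^{l-1/2}[2l-r]\,y^{r+1},\qquad Cy^r=-\mathrm iq^{1/2-l}[r]\,y^{r-1}. \tag{4.1}
$$

**Lemma 4.1.** *Put $U_\sigma(y)=(1-q^{-\sigma}y)(1+q^\sigma y)$. For $f\in V^l$,*
$$
(q^{-1}-q)q^{2l}\,y\,\bigl((X_\sigma A-\lambda_j(\sigma))f\bigr)(y)=U_\sigma(y)f(q^2y)-U_{\sigma+2j}(q^{2l}y)f(y). \tag{4.2}
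$$

*Proof.* For $f=y^r$, (4.1) shows that the left hand side is
$$
(q^{2r}-1)y^r+(q^{-1}-q)\bigl(q^{2l}[\sigma+2j]-q^{2r}[\sigma]\bigr)y^{r+1}+(q^{4l}-q^{2r})y^{r+2}.
$$
So is the right hand side, since $U_\sigma(y)=1-(q^{-1}-q)[\sigma]y-y^2$. ∎

**Corollary 4.2.** *The polynomials*
$$
\phi^{l,j}_\sigma(y)=(q^{-\sigma}y)_{l-j}\,(-q^\sigma y)_{l+j},\qquad j=-l,-l+1,\dots,l,
$$
*form an orthogonal basis of $V^l$, and $X_\sigma A\,\phi^{l,j}_\sigma=\lambda_j(\sigma)\phi^{l,j}_\sigma$.*

*Proof.* For $f=\phi^{l,j}_\sigma$ both products on the right of (4.2) equal $(q^{-\sigma}y)_{l-j+1}(-q^\sigma y)_{l+j+1}$. The $2l+1$ eigenvalues are distinct and the operator is self-adjoint. ∎

We put $C^{l,j}(\sigma)=\|\phi^{l,j}_\sigma\|^{-1}$ and $v^{l,j}(\sigma)=C^{l,j}(\sigma)\phi^{l,j}_\sigma$. This is the unique unit eigenvector for $\lambda_j(\sigma)$ whose $e_l$-coefficient is positive, and that coefficient is $C^{l,j}(\sigma)$. So the notation agrees with [7, prop. 5.2].

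The same equation determines the dual eigenvectors.

**Proposition 4.3.** *Let $i\in\{-l,\dots,l\}$, $n=l-i$ and $\tau\in\mathbb R$. Define*
$$
L(f)=\sum_{k=0}^n w_k\,f(q^{\tau-2k}),\qquad w_k=\frac{(-1)^kq^{2k(k-\tau)}}{(q^2,-q^{2-2\tau})_k\,(q^2,-q^{2+2\tau+4i})_{n-k}} .
$$
*Then $L(f)=L(1)\,\langle f,\phi^{l,i}_\tau\rangle$ for all $f\in V^l$.*

*Proof.* Put $y_k=q^{\tau-2k}$. By (4.2), $L\bigl((X_\tau A-\lambda_i(\tau))f\bigr)$ is a constant multiple of
$$
\sum_{k=0}^n\frac{w_k}{y_k}\Bigl(U_\tau(y_k)f(y_{k-1})-U_{\tau+2i}(q^{2l}y_k)f(y_k)\Bigr).
$$
The two boundary terms vanish, because $U_\tau(y_0)=0=U_{\tau+2i}(q^{2l}y_n)$. The other terms cancel in pairs, because for $0\le k<n$
$$
\frac{w_{k+1}}{w_k}=-q^{4k+2-2\tau}\,\frac{(1-q^{2n-2k})(1+q^{2\tau+4i+2n-2k})}{(1-q^{2k+2})(1+q^{2k+2-2\tau})}=\frac{y_{k+1}}{y_k}\,\frac{U_{\tau+2i}(q^{2l}y_k)}{U_\tau(y_{k+1})}.
$$
Hence $L$ vanishes on the range of $X_\tau A-\lambda_i(\tau)$. By corollary 4.2 this range is the orthogonal complement of $\phi^{l,i}_\tau$, so $L$ is a multiple of $\langle\,\cdot\,,\phi^{l,i}_\tau\rangle$. Finally, $\langle 1,\phi^{l,i}_\tau\rangle=\phi^{l,i}_\tau(0)=1$. ∎

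## 5. Generalised matrix elements

For $\sigma,\tau\in\mathbb R$ the generalised matrix elements of [7, §6] are
$$
b^l_{i,j}(\tau,\sigma)=t^l\bigl(v^{l,i}(\tau),Av^{l,j}(\sigma)\bigr),\qquad i,j=-l,-l+1,\dots,l.
$$
It is convenient to remove the normalisation, so we write
$$
b^l_{i,j}(\tau,\sigma)=C^{l,j}(\sigma)C^{l,i}(\tau)\,\hat b^l_{i,j},\qquad \hat b^l_{i,j}=\hat b^l_{i,j}(\tau,\sigma)=t^l(\phi^{l,i}_\tau,A\phi^{l,j}_\sigma). \tag{5.1}
$$
Since $e_{l-r}$ is a multiple of $y^r$, the restriction to the torus is
$$
\pi(\hat b^l_{i,j})=(qz)^{-l}\bigl\langle\phi^{l,j}_\sigma(qz\,\cdot),\phi^{l,i}_\tau\bigr\rangle=\sum_{r=0}^{2l}\frac{\phi^{l,j}_{\sigma,r}\,\phi^{l,i}_{\tau,r}}{|\kappa_r|^2}\,(qz)^{r-l}, \tag{5.2}
$$
where $\phi^{l,j}_{\sigma,r}\in\mathbb R$ is the coefficient of $y^r$ in $\phi^{l,j}_\sigma$.

With $s_\sigma=q^{-\sigma}-q^\sigma$, Koornwinder's spherical element is
$$
\rho_{\tau,\sigma}=\tfrac12\bigl(\alpha^2+\delta^2+q\gamma^2+q^{-1}\beta^2+\mathrm is_\sigma(q\delta\gamma+\beta\alpha)-\mathrm is_\tau(\delta\beta+q\gamma\alpha)+s_\sigma s_\tau\beta\gamma\bigr).
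$$
Note that $\pi(\rho_{\tau,\sigma})=(z+z^{-1})/2=x$.

**Proposition 5.1.** *Let $i,j\in\frac12\mathbb Z$ with $i-j\in\mathbb Z$, and let $m=\max(|i|,|j|)$. Let $E_{i,j}$ be the span of the elements $\hat b^l_{i,j}$, $l\in m+\mathbb Z_+$. Then*

(i) *$\pi$ is injective on $E_{i,j}$;*

(ii) *$E_{i,j}\,\rho_{\tau,\sigma}\subset E_{i,j}$.*

*Proof.* By (5.2) the lowest term of $\pi(\hat b^l_{i,j})$ is $(qz)^{-l}$. These terms have different degrees for different $l$, which proves (i).

By (3.3) and corollary 4.2, $\eta=\hat b^l_{i,j}$ satisfies
$$
(AX_\sigma).\eta=\lambda_j(\sigma)\eta,\qquad \eta.(X_\tau A)=\lambda_i(\tau)\eta. \tag{5.3}
$$
The $\hat b^l_{i,j}$, taken over all $l,i,j$, form a basis of $\mathcal A$, and the two eigenvalues determine $i$ and $j$. So $E_{i,j}$ is the space of all solutions of (5.3).

Next, $\phi^{1,0}_\sigma=1-s_\sigma y-y^2=q^{-1}e_{-1}+\mathrm is_\sigma(1+q^2)^{-1/2}e_0+e_1$. Hence (3.4) gives
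$$
q\,\hat b^1_{0,0}=\Bigl(q^{-1},\ \frac{-\mathrm is_\tau}{\sqrt{1+q^2}},\ 1\Bigr)\,t^1\,\Bigl(q,\ \frac{\mathrm iqs_\sigma}{\sqrt{1+q^2}},\ 1\Bigr)^{T}=2\rho_{\tau,\sigma}+\frac{s_\sigma s_\tau}{q+q^{-1}} .
$$
Since $\hat b^0_{0,0}=1$, we have $\rho_{\tau,\sigma}\in E_{0,0}$, that is, $(AX_\sigma).\rho_{\tau,\sigma}=0=\rho_{\tau,\sigma}.(X_\tau A)$. Both $Y=AX_\sigma$ and $Y=X_\tau A$ satisfy $\Delta(Y)=A^2\otimes Y+Y\otimes1$. By (3.1), right multiplication by $\rho_{\tau,\sigma}$ therefore preserves (5.3), which proves (ii). ∎

## 6. Generalised matrix elements and Askey-Wilson polynomials

We first calculate (5.2) by applying the sum of proposition 4.3 to the product of corollary 4.2.

**Proposition 6.1.** *For $|j|\le i\le l$,*
$$
\pi(\hat b^l_{i,j})=\frac{q^{-l}z^{-i}\,(q^{1+\tau-\sigma}z)_{i-j}\,(-q^{1+\tau+\sigma}z)_{i+j}}{(q^{2l+2i+2})_{l-i}}\;p^{(i-j,i+j)}_{l-i}(x;q^\tau,q^\sigma\mid q^2). \tag{6.1}
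$$

*Proof.* Put $n=l-i$, and let
$$
a=q^{1+\sigma-\tau},\quad b=q^{1+\tau-\sigma+2i-2j},\quad c=-q^{1-\sigma-\tau},\quad d=-q^{1+\sigma+\tau+2i+2j}
$$
be the parameters given by (2.2). In this notation
$$
w_k=\frac{(ac)^kq^{2k(k-1)}}{(q^2,ac)_k\,(q^2,bd)_{n-k}},\qquad \phi^{l,j}_\sigma(qz\cdot q^{\tau-2k})=(q^{2-2k}z/a)_{l-j}\,(q^{2-2k}z/c)_{l+j}.
$$
Split these two products after $k$ factors, and again before their last $n-k$ factors:
$$
\begin{aligned}
(q^{2-2k}z/a)_{l-j}&=(-z/a)^kq^{-k(k-1)}(a/z)_k\cdot(q^2z/a)_{i-j}\cdot(bz)_{n-k},\\
(q^{2-2k}z/c)_{l+j}&=(-z/c)^kq^{-k(k-1)}(c/z)_k\cdot(q^2z/c)_{i+j}\cdot(dz)_{n-k}.
\end{aligned}
$$
The middle factors do not depend on $k$, and the powers of $a$, $c$ and $q$ cancel the numerator of $w_k$. What remains is exactly the summand of (2.3). So proposition 4.3 gives
$$
L(1)\,\bigl\langle\phi^{l,j}_\sigma(qz\,\cdot),\phi^{l,i}_\tau\bigr\rangle=(q^2z/a)_{i-j}\,(q^2z/c)_{i+j}\,\frac{z^np_n(x;a,b,c,d\mid q^2)}{(q^2,ac,bd)_n}. \tag{6.2}
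$$
Both sides are polynomials in $z$, and the inner product equals $1$ at $z=0$. Since $abcdq^{2n-2}=q^{2l+2i+2}$, setting $z=0$ gives
$$
L(1)=\frac{(q^{2l+2i+2})_n}{(q^2,ac,bd)_n}\ne0 .
$$
Divide (6.2) by $L(1)$ and use (5.2). ∎

We can now prove the theorem of [7, thm. 7.5].

**Theorem 6.2.** *Let $\sigma,\tau\in\mathbb R$ and $i,j\in\frac12\mathbb Z$ with $i-j\in\mathbb Z$. Let $m=\max(|i|,|j|)$ and $l-m\in\mathbb Z_+$. Define $(i',j',\tau',\sigma')$ to be*

(i) *$(i,j,\tau,\sigma)$ in case $m=i$;*

(ii) *$(j,i,\sigma,\tau)$ in case $m=j$;*

(iii) *$(-i,-j,-\tau,-\sigma)$ in case $m=-i$;*

(iv) *$(-j,-i,-\sigma,-\tau)$ in case $m=-j$.*

*Then the following identity holds in $\mathcal A$:*
$$
b^l_{i,j}(\tau,\sigma)=d^l_{i',j'}(\tau',\sigma')\;b^m_{i,j}(\tau,\sigma)\;p^{(i'-j',\,i'+j')}_{l-m}\bigl(\rho_{\tau,\sigma};q^{\tau'},q^{\sigma'}\mid q^2\bigr), \tag{6.3}
$$
*where*
$$
d^l_{i,j}(\tau,\sigma)=\frac{C^{l,j}(\sigma)\,C^{l,i}(\tau)}{C^{i,j}(\sigma)\,C^{i,i}(\tau)}\;\frac{q^{i-l}}{(q^{2l+2i+2})_{l-i}} .
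$$

*Proof.* Both sides of (6.3) lie in $E_{i,j}$ by proposition 5.1(ii). By proposition 5.1(i) it suffices to compare their images under $\pi$.

In case (i), comparing (6.1) with its special case $l=i$ gives
$$
\pi(\hat b^l_{i,j})=\frac{q^{i-l}}{(q^{2l+2i+2})_{l-i}}\;\pi(\hat b^i_{i,j})\;p^{(i-j,i+j)}_{l-i}(x;q^\tau,q^\sigma\mid q^2).
$$
By (5.1) this is the image of (6.3).

For the other cases, observe that the sum in (5.2) is symmetric in the pairs $(i,\tau)$ and $(j,\sigma)$. Moreover $\phi^{l,-j}_{-\sigma}(y)=\phi^{l,j}_\sigma(-y)$. Hence the sum is unchanged when $i,j,\tau,\sigma$ all change sign, and $C^{l,-j}(-\sigma)=C^{l,j}(\sigma)$. It follows that $\pi\bigl(b^l_{i,j}(\tau,\sigma)\bigr)=\pi\bigl(b^l_{i',j'}(\tau',\sigma')\bigr)$ for every $l$. Since $i'=m$, and $\pi(\rho_{\tau,\sigma})=x$ does not depend on $\tau$ or $\sigma$, the image of (6.3) reduces to case (i). ∎

**Remark 6.3.** (i) In [7] the product $(q^{2l+2i+2})_{l-i}$ is written in reverse order, as $(q^{4l};q^{-2})_{l-i}$.

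(ii) For $l=i$ the functional $L$ is a single point evaluation. Then (6.1) gives the restriction to the torus of the element of minimal spin, which is [7, prop. 7.3].

(iii) The map $\xi\mapsto D.\xi$ is an algebra automorphism by (3.1). Applying it to (6.3) gives the same identity for $a^l_{i,j}(\tau,\sigma)=t^l\bigl(v^{l,i}(\tau),v^{l,j}(\sigma)\bigr)$, with $D.\rho_{\tau,\sigma}$ in place of $\rho_{\tau,\sigma}$. This is the form announced in [13].

## 7. Some applications

Two results of Koornwinder [11] that are inputs to the proof in [7] now follow as consequences. The first makes the constant in theorem 6.2 fully explicit.

**Corollary 7.1.** *For $j=-l,-l+1,\dots,l$,*
$$
C^{l,j}(\sigma)^2=q^{2l-2j}\,\frac{1+q^{2\sigma+4j}}{1+q^{2\sigma}}\;\frac{(q^2)_{2l}}{(q^2,-q^{2-2\sigma})_{l-j}\,(q^2,-q^{2+2\sigma})_{l+j}} .
$$

*Proof.* Both sides are invariant under $(j,\sigma)\mapsto(-j,-\sigma)$, so we may assume $j\ge0$. Take $i=j$, $\tau=\sigma$ and $z=q^{-1}$ in (6.1). By (5.2) the left hand side is $\|\phi^{l,j}_\sigma\|^2$. On the right hand side $az=1$, so only the term $k=0$ of (2.1) survives. Therefore
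$$
C^{l,j}(\sigma)^{-2}=q^{2j-2l}\,(-q^{2\sigma})_{2j}\,\frac{(q^2,-q^{2-2\sigma},-q^{2+2\sigma+4j})_{l-j}}{(q^{2l+2j+2})_{l-j}} .
$$
Now use $(q^{2l+2j+2})_{l-j}=(q^2)_{2l}/(q^2)_{l+j}$ and
$$
(-q^{2\sigma})_{2j}\,(1+q^{2\sigma+4j})\,(-q^{2+2\sigma+4j})_{l-j}=(1+q^{2\sigma})\,(-q^{2+2\sigma})_{l+j}. \qquad ∎
$$

The Haar functional $h$ on $\mathcal A$ is given by $h(1)=1$ and $h(t^l_{\mu,\nu})=0$ for $l>0$.

**Corollary 7.2.** *For every polynomial $P$, the value $h(P(\rho_{\tau,\sigma}))$ is the integral of $P$ against the normalised orthogonality measure of the polynomials $p^{(0,0)}_l(x;q^\tau,q^\sigma\mid q^2)$.*

*Proof.* By theorem 6.2, $p^{(0,0)}_l(\rho_{\tau,\sigma};q^\tau,q^\sigma\mid q^2)$ is a multiple of $b^l_{0,0}(\tau,\sigma)$. So both functionals take the value $1$ on the polynomial of degree $0$ and vanish on those of degree $l\ge1$. These polynomials form a basis. ∎
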